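# Aligned Quantize-and-Modulo Coding for the Gaussian Many-Help-One Problem

Claude

*Autonomous unpublished manuscript*

**Abstract**—In the Gaussian many-help-one problem, separate encoders compress noisy observations of a source that a decoder must estimate. With three or more encoders and general noise correlation, the rate region has been unknown even to first order in the logarithm of the distortion. We determine this first-order region for almost every source gain matrix. The result covers any number of encoders, any source dimension, and any noise whose components have fixed directions and power-law strengths. The region is a weighted Minkowski sum of matroid polyhedra, one for each noise level. It is achieved by a scalar scheme, termed aligned quantize-and-modulo (AQM) coding, and the matching converse is stronger than the cut-set bound. We also show that the exceptional gains cannot be removed: with three encoders, the optimal first-order sum rate is discontinuous at a dense set of gains.

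## I. Introduction

The Gaussian many-help-one problem is a distributed source coding problem in which $K$ encoders observe noisy versions of one source and a decoder estimates that source in mean square. Its main difficulty is correlated noise. A noise component shared by several encoders is of no interest to the decoder, yet no encoder can remove it alone.

The rate region is known under structural assumptions. In [1] and [2], it was found for independent noises. In [3], it was found when the variables form a Gauss–Markov tree, and quantization followed by binning was shown to be suboptimal in general. Krithivasan and Pradhan [4] adapted the Körner–Marton construction [5] to lattices, so that the decoder recovers a linear combination of the observations directly. For two observations, bounded-gap results were obtained by Wagner [6] and by Maddah-Ali and Tse [7]. The latter work, which is the closest to ours, treats each observation as a stack of layers and improves on the cut-set bound. For more encoders, there are inner bounds [4], [8] and results for special covariances [9], [10]. To our knowledge, even the pre-log of the sum rate has remained open for three encoders.

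In a different setting, Cheng, Yuan, and Tan [11] proposed generalized compute-compress-and-forward (GCCF). They split a lattice codeword into components by multiple quantization-and-modulo (QM) operations along a nested chain. A rank condition on each level decides which components are forwarded, and the rate region is a sum of rank terms over the levels.

In this paper, we bring this splitting idea to the many-help-one problem. We determine the pre-log region for every $K$ and almost every gain matrix, with no assumption on the fixed noise directions. The optimal sum rate can be smaller by a factor of order $K$ than that of recovering the observations or a single combination of them. We then show that the pre-log of a three-encoder family is discontinuous at rational gains. Consequently, no approximation whose pre-log is continuous in the gains can have a bounded gap for three encoders. Our results are first-order, and the exact region at a fixed distortion remains open.

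Several tools come from elsewhere. Almost invariant sets of monomials are taken from interference alignment [12], [13], and were used in [14] to recover one linear combination from many. Con and Tamo [15] used quantized multiples of symbols to repair codes over prime fields, and Sun [16] studies the role of cross-ratios in distributed linear computation. The contrast between rational and irrational gains follows [17], and the use of sumset inequalities for a converse follows [17], [18]. Adding artificial noise at several levels in a converse follows [19].

Section II gives the model, and Section III describes AQM coding. Section IV derives the rate region. Section V treats sum-rate minimization, and Section VI concludes. Longer proofs are in the appendices.

## II. Preliminaries

### A. System Model

Encoder $k\in[K]=\{1,\dots,K\}$ observes the $k$-th entry of

$$X=BY+\sum_{j=1}^{J}\varepsilon^{\lambda_j}A_jW_j. \tag{1}$$

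Here $Y\in\mathbb R^m$ and $W_1,\dots,W_J$ are independent standard Gaussian vectors, i.i.d. over time. The real matrices $B,A_j$ and the real exponents $\lambda_j$ are fixed, and $\varepsilon\to0$. The classical problem has $m=1$. Every fixed jointly Gaussian pair $(Y,X)$ with $Y$ standard has the form (1) with $J=1$ and $\lambda_1=0$.

Encoder $k$ maps $X_k^n$ to an index $M_k$ taking at most $2^{nR_k}$ values. The decoder forms $\hat Y^n$ from $M=(M_1,\dots,M_K)$, with distortion $D=\frac1n\mathbb E\|Y^n-\hat Y^n\|^2$.

Logarithms have base 2, and $\ell=\log(1/\varepsilon)$. A tuple $d\in\mathbb R_+^K$ is *achievable* if there are codes, of any block lengths, with

$$R_k\le(d_k+o(1))\ell\quad\text{for all }k,\qquad D\le\varepsilon^{2-o(1)}.$$

The set of achievable tuples is the *pre-log region* $\mathcal D$. Implied constants never depend on $\varepsilon$ or $n$.

### B. Noise Levels

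Let $0=u_0<u_1<\dots<u_L=1$ list $0$, $1$, and the exponents $\lambda_j\in(0,1)$. *Level* $i$ is the interval $(u_{i-1},u_i)$, of length $\Delta_i$. The noise visible on this level is described by

$$G_i=[\,A_j:\lambda_j\le u_{i-1}\,],$$

which may have no columns. Note that $G_i$ is a column submatrix of $G_{i+1}$.

A *parity* of level $i$ is a vector $p\in\mathbb R^K$ with $p^{\mathsf T}G_i=0$. The parities supported on $S\subseteq[K]$ form a space of dimension

$$\nu_i(S)=|S|-\operatorname{rank}G_i(S),$$

where $G_i(S)$ consists of the rows indexed by $S$. A *basis* $\mathcal B$ of $G_i$ is a maximal set of indices of linearly independent rows. For $r\in\mathbb R_+^K$, define

$$\hat\nu_i(r)=\min_{\mathcal B}\sum_{k\notin\mathcal B}r_k=\int_0^\infty\nu_i(\{k:r_k>s\})\,ds. \tag{2}$$

The second equality holds because the greedy basis of maximum weight meets each set $\{k:r_k>s\}$ in as many elements as the rank of that set. The polyhedron of level $i$ is

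$$\mathcal P_i=\Big\{r\in\mathbb R_+^K:\ \sum_{k\notin\mathcal B}\min(r_k,1)\ge m\ \text{ for every basis }\mathcal B\text{ of }G_i\Big\}. \tag{3}$$

We assume $\nu_L([K])\ge m$. Otherwise, $By_0$ lies in the column space of $G_L$ for some $y_0\ne0$. Even the best estimate from $X$ then has distortion $\Omega(\varepsilon^{2u_{L-1}})$, and both $\mathcal D$ and $\mathcal P_L$ are empty.

For $w\in\mathbb R_+^K$ and $\mu\ge 0$, write $w(S)=\sum_{k\in S}w_k$ and

$$c_i=\min_{r\in\mathcal P_i}w^{\mathsf T}r,\qquad \varphi_i(\mu)=\max_{S\subseteq[K]}\{\mu\nu_i(S)-w(S)\}.$$

**Lemma 1.** *We have $c_i=\max_{\mu\ge0}\{\mu m-\varphi_i(\mu)\}$. The smallest maximizers satisfy $\mu_1\le\dots\le\mu_L$. If $m=1$, then*

$$\mu_i=c_i=\min_{S:\,\nu_i(S)>0}\frac{w(S)}{\nu_i(S)}.$$

The proof is given in Appendix A.

### C. Nonresonant Gains

Let $\mathbb F\subset\mathbb R$ be the field generated by the entries of $G_L$. By Gaussian elimination, the parities of any level that are supported on a given set have a basis in $\mathbb F^K$.

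We call $B$ *nonresonant* if $\det(\Pi B)\neq0$ for every $\Pi\in\mathbb F^{m\times K}$ of rank $m$ with $\Pi G_1=0$. Since $\mathbb F$ is countable, almost every $B$ is nonresonant. For $m=1$, it suffices that the entries of $B$ be linearly independent over $\mathbb F$.

Fewer than $m$ independent parities in $\mathbb F^K$ can be extended to $m$ of them. Nonresonance therefore implies:

**(N)** If $p_1,\dots,p_j\in\mathbb F^K$ are linearly independent parities of some level and $j\le m$, then $p_1^{\mathsf T}B,\dots,p_j^{\mathsf T}B$ are linearly independent.

## III. Proposed Compression Scheme

In this section, we first split an observation into QM components. We then choose components so that the noise cancels level by level. Finally, we compare the scheme with earlier ones.

### A. Observation Splitting

Let $|x|_{\mathbb T}$ be the distance from $x$ to $\mathbb Z$. For the nested lattices $\mathbb Z\subset q^{-1}\mathbb Z$, define the QM operation

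$$\langle x\rangle=Q_{q^{-1}\mathbb Z}(x)\bmod\mathbb Z,$$

where $Q$ rounds to the nearest lattice point. It takes $q$ values and satisfies $|\langle x\rangle-x|_{\mathbb T}\le1/(2q)$. A *component* of $X_k$ is a value $\langle\gamma X_k\rangle$ for a real frequency $\gamma$.

Reduction modulo $\mathbb Z$ respects only integer combinations, whereas parities have real entries. The next lemma removes this mismatch at a small cost.

**Lemma 2.** *Let $\mathcal A\subset\mathbb F$ be finite and $\eta>0$. There are finite nonempty sets $T,T^+\subset\mathbb F$ such that $T$ is linearly independent over $\mathbb Q$, $|T^+|\le(1+\eta)|T|$, and $at$ is an integer combination of $T^+$ for all $a\in\mathcal A$, $t\in T$.*

*Proof:* Assume $1\in\mathcal A$. Let $E_h$ be the $\mathbb Q$-span of all products of $h$ elements of $\mathcal A$. Then $1\le\dim E_h\le(h+1)^{|\mathcal A|}$, so $\dim E_{h+1}\le(1+\eta)\dim E_h$ for some $h$. Let $T$ be a basis of $E_h$. Let $T^+$ be a basis of $E_{h+1}$, divided by a common denominator of the coordinates of the products $at$. ∎

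### B. Design of the Compression Function

Fix $\eta>0$ and points $r^{(i)}\in\mathcal P_i\cap[0,1]^K$. For each level $i$, let $\omega_{i,S}$ be the measure of the set of $s\in[0,1)$ with $\{k:r^{(i)}_k>s\}=S$. The sets of positive weight form a nested chain. By (2),

$$\sum_S\omega_{i,S}=1,\qquad\sum_{S\ni k}\omega_{i,S}=r^{(i)}_k,\qquad\sum_S\omega_{i,S}\,\nu_i(S)\ge m. \tag{4}$$

For each $(i,S)$, fix a basis $\mathcal N_{i,S}\subset\mathbb F^K$ of the level-$i$ parities supported on $S$. Apply Lemma 2 to all entries of these vectors, and put $\tau=|T|$. For each $t\in T$ and each such vector $p$, write

$$tp_k=\sum_{t'\in T^+}z_{k,t'}\,t',\qquad z_{k,t'}\in\mathbb Z,$$

with $z_{k,t'}=0$ when $p_k=0$. Let $C_0\ge1$ be an integer that bounds $\sum_{k,t'}|z_{k,t'}|$ for all $t$ and $p$. Choose an integer $\kappa>6$ so large that $q=8C_0\kappa$ satisfies $\log q\le(1+\eta)\log(\kappa/6)$. Finally, set

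$$\sigma_i=\frac{\varepsilon^{-u_i}}{\ell^2},\qquad N_{i,S}=\left\lceil\frac{(1+\eta)\,\omega_{i,S}\,\Delta_i\,\ell}{\tau\log(\kappa/6)}\right\rceil. \tag{5}$$

The code has block length one. For each $(i,S)$, it uses $N_{i,S}$ multipliers $\alpha\in[1,2]$, shared by the encoders in $S$.

*Encoding:* For each $(i,S)$ with $k\in S$ and each multiplier $\alpha$ of $(i,S)$, encoder $k$ sends

$$\langle\sigma_i\,\alpha\,t'X_k\rangle,\qquad t'\in T^+. \tag{6}$$

*Decoding:* For each $(i,S,\alpha)$, $t\in T$, and $p\in\mathcal N_{i,S}$, the decoder computes

$$\chi=\sum_{k\in S}\sum_{t'\in T^+}z_{k,t'}\langle\sigma_i\alpha t'X_k\rangle \bmod \mathbb Z.$$

It outputs any $y$ with $\|y\|\le\ell$ that passes all the tests

$$|\chi-\sigma_i\,\alpha\,t\,p^{\mathsf T}By|_{\mathbb T}\le\frac1{8\kappa}. \tag{7}$$

If there is no such $y$, it outputs $0$.

**Theorem 1.** *Let $B$ be nonresonant. For all sufficiently small $\varepsilon$, the multipliers can be chosen so that $D=O(\varepsilon^2\ell^4)$.*

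The proof is given in Appendix B.

*Remark 1:* For each multiplier, an encoder in $S$ sends about $\tau$ components. The noise occupies the same frequencies at all these encoders, so the decoder obtains $\tau\nu_i(S)$ equations that are free of the visible noise. Nonresonance keeps these equations from repeating each other.

**Theorem 2.** *The rates of (6) satisfy*

$$R_k\le(1+\eta)^3\,\ell\sum_{i=1}^L\Delta_i\,r_k^{(i)}+O(1).$$

*Proof:* We have $R_k=\sum_i\sum_{S\ni k}N_{i,S}|T^+|\log q$. Substitute (5), and then use (4) and the bounds on $|T^+|$ and $\log q$. ∎

### C. Relation to Earlier Schemes

The scalar scheme of [3] uses one QM operation per encoder and recovers one parity. The construction of [4] recovers a combination in the same way with vector lattices. GCCF [11] uses several QM operations and counts the rank of an integer matrix on each level.

AQM coding keeps the level-by-level structure of GCCF with two changes. The decoder must cancel $G_i$, so nullity replaces rank. The entries of $G_i$ are real, so each level is spread over the frequencies $\alpha t'$.

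## IV. Compression Rate Region

### A. Achievable Rate Region of AQM Coding

**Theorem 3.** *If $B$ is nonresonant, then $\mathcal D\supseteq\Delta_1\mathcal P_1+\dots+\Delta_L\mathcal P_L$.*

*Proof:* Replacing $r_k$ by $\min(r_k,1)$ preserves membership in $\mathcal P_i$. It therefore suffices to consider $r^{(i)}\in\mathcal P_i\cap[0,1]^K$. Apply Theorems 1 and 2, and let $\eta$ tend to zero slowly as $\varepsilon\to0$. ∎

### B. Optimality

The next theorem shows that no code of any block length does better. It is the main result of the paper.

**Theorem 4.** *For every choice of $A_j$ and $\lambda_j$ and every nonresonant $B$,*

$$\mathcal D=\Delta_1\mathcal P_1+\dots+\Delta_L\mathcal P_L. \tag{8}$$

*If $m=1$, the right-hand side is an outer bound for every $B$.*

The converse is proved in Appendix C.

*Remark 2:* The converse splits an arbitrary index $M_k$ into levels by measuring its entropy given increasingly accurate versions of $X_k$. On level $i$, the rate spent by a basis of $G_i$ describes only noise.

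The nonresonance condition cannot be dropped. Consider scalar $Y$ and $W$, and

$$X_1=Y+W,\qquad X_2=Y-W,\qquad X_3=\theta Y+W. \tag{9}$$

**Theorem 5.** *For (9) with irrational $\theta$, the minimum of $d_1+d_2+d_3$ over $\mathcal D$ is $3/2$. If $\theta\ne\pm1$ is rational and $(\theta+1)/(\theta-1)=a_1/a_2$ with integers $a_1,a_2$, then every $d\in\mathcal D$ satisfies*

$$d_1+d_2+d_3\ge\frac32+\frac1{8|a_1|+8|a_2|+6}.$$

The proof is given in Appendix D.

*Remark 3:* For $|\theta|<1$, any two of $Y,X_1,X_2,X_3$ are linearly independent and determine the other two. A formula whose pre-log depends only on such ranks, or is continuous in $\theta$, therefore has an unbounded gap to the optimal sum rate for some $\theta$.

### C. Examples

*1) Example 1:* Let $m=1$ and let the noises be independent. Then $\nu_i(S)$ counts the encoders in $S$ whose noise is invisible on level $i$. The polyhedron $\mathcal P_i$ requires their rates to sum to at least one. This agrees with the high-resolution form of [1], [2].

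*2) Example 2:* Let $X_k=b_kY+\varepsilon^{1/3}W$ for $k=1,2,3$, with $b_1,b_2,b_3$ linearly independent over $\mathbb Q$. There are two levels, and

$$\mathcal D=\tfrac13\{r\ge0:r_1+r_2+r_3\ge1\}+\tfrac23\{r\ge0:r_k+r_{k'}\ge1\text{ for }k\ne k'\}.$$

The minimum sum is $4/3$. The cut-set bound gives only $\sum_kd_k\ge1$ and $d_k+d_{k'}\ge2/3$, which allow a sum of $1$. Recovering two of the observations costs $5/3$. Adding independent noise of size $\varepsilon$ at each encoder makes the covariance nonsingular and leaves $\mathcal D$ unchanged.

## V. Sum-Rate Minimization

By Theorem 4 and Lemma 1, the minimum of $w^{\mathsf T}d$ over $\mathcal D$ is $\sum_i\Delta_ic_i$ for nonresonant $B$. In particular, the optimal sum rate for $m=1$ is

$$\left(\sum_{i=1}^L\Delta_i\min_{S:\,\nu_i(S)>0}\frac{|S|}{|S|-\operatorname{rank}G_i(S)}+o(1)\right)\frac12\log\frac1D. \tag{10}$$

For a comparison, take a fixed noise covariance of rank $\rho$, and suppose that any $\rho$ rows of $A_1$ are independent. Averaging the constraints in (3) gives $\sum_kd_k\ge mK/(K-\rho)$, and the uniform tuple attains this value.

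Let $m=1$ and $K=2\rho$. The optimal sum pre-log is then $2$. Recovering enough observations to determine $Y$ costs $\rho+1$. Recovering a single parity also costs $\rho+1$, because every nonzero parity involves at least that many encoders. AQM coding improves on both by the factor $(K+2)/4$.

## VI. Conclusion

We determined the pre-log region of the Gaussian many-help-one problem (1) for any number of encoders and all nonresonant gains. Splitting into levels gave both the scheme and the converse. We also showed that resonant gains can have a strictly larger sum pre-log.

Three questions remain. The first is the region at resonant gains, where Theorem 5 gives only a bound. The second is the size of the $o(\ell)$ term. The third is the extension to noise directions and gains that themselves vary with $\varepsilon$.

## Appendix A: Proof of Lemma 1

We have $c_i=\min\{w^{\mathsf T}r:r\in[0,1]^K,\ \hat\nu_i(r)\ge m\}$, which is a feasible linear program. By (2),

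$$\max_{r\in[0,1]^K}\{\mu\hat\nu_i(r)-w^{\mathsf T}r\}=\varphi_i(\mu). \tag{11}$$

Duality gives $c_i=\max_{\mu\ge0}g_i(\mu)$, where $g_i(\mu)=\mu m-\varphi_i(\mu)$.

Let $\mu<\mu'$. Suppose that $S$ attains $\varphi_i(\mu)$ and $S'$ attains $\varphi_{i+1}(\mu')$. Nullity is supermodular, and deleting columns cannot increase a rank increment. Hence

$$\nu_i(S\cup S')-\nu_i(S)\ge\nu_i(S')-\nu_i(S\cap S')\ge\nu_{i+1}(S')-\nu_{i+1}(S\cap S').$$

Multiply this by $\mu$, and add $\mu'-\mu$ times the inequality $\nu_i(S\cup S')\ge\nu_{i+1}(S')$. Since $w(S\cup S')+w(S\cap S')=w(S)+w(S')$, we obtain

$$\varphi_i(\mu')+\varphi_{i+1}(\mu)\ge\varphi_i(\mu)+\varphi_{i+1}(\mu').$$

If $\mu_{i+1}<\mu_i$, take $\mu=\mu_{i+1}$ and $\mu'=\mu_i$. Then $g_i(\mu)-g_i(\mu')\ge g_{i+1}(\mu)-g_{i+1}(\mu')\ge0$, which contradicts the minimality of $\mu_i$.

Finally, let $m=1$ and $c=\min_{S:\nu_i(S)>0} w(S)/\nu_i(S)$. For $\mu\le c$, we have $\varphi_i(\mu)=0$ and $g_i(\mu)=\mu$. For $\mu>c$, the set attaining $c$ gives $\varphi_i(\mu)\ge\mu-c$, so $g_i(\mu)\le c$. Thus $\mu_i=c_i=c$. ∎

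## Appendix B: Proof of Theorem 1

We first show that the tests of one level separate all points that are not close.

**Lemma 3.** *There is a constant $C_1\ge1$ with the following property. For all small $\varepsilon$ and each $i$, the multipliers of level $i$ can be chosen so that, if $\|\zeta\|\le C_1\varepsilon^{-\Delta_i}$ and*

$$|\alpha t\,p^{\mathsf T}B\zeta|_{\mathbb T}\le\frac1{4\kappa}\quad\text{for all }S,\ \alpha,\ t\in T,\ p\in\mathcal N_{i,S}, \tag{12}$$

*then $\|\zeta\|\le C_1$.*

*Proof:* Fix a grid $\gamma\mathbb Z^m$, independent of $\varepsilon$, so fine that every $\zeta$ has a grid point $\zeta'$ with $\|\zeta-\zeta'\|\le1$ and $2|tp^{\mathsf T}B(\zeta-\zeta')|\le1/(4\kappa)$ for all $t,p$. If $\zeta$ satisfies (12), then $\zeta'$ satisfies it with $1/(2\kappa)$ in place of $1/(4\kappa)$. We say in this case that $\zeta'$ *survives*.

Let $\mathcal M$ be the finite set of vectors

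$$\pi=\sum_{t\in T}\ \sum_{p\in\mathcal N_{i,S}}a_{t,p}\,t\,p,\qquad a_{t,p}\in\mathbb Z,\quad|a_{t,p}|<\kappa, \tag{13}$$

taken over all $S$. These are level-$i$ parities in $\mathbb F^K$. Put $\Lambda=\kappa^{\tau K}$, and define

$$U(\zeta')=\operatorname{span}\{\pi\in\mathcal M:|\pi^{\mathsf T}B\zeta'|<\Lambda\},\qquad j(\zeta')=\dim U(\zeta').$$

If $j(\zeta')\ge m$, then (N) and the finiteness of $\mathcal M$ bound $\|\zeta'\|$ by a constant. Choose $C_1$ to exceed this constant by at least one on every level.

If $j(\zeta')=j<m$, then (N) places $\zeta'$ within a bounded distance of one of finitely many subspaces of dimension $m-j$. There are therefore $O(\varepsilon^{-\Delta_i(m-j)})$ such grid points of norm at most $C_1\varepsilon^{-\Delta_i}+1$.

Draw the multipliers independently and uniformly from $[1,2]$. Fix $\zeta'$ with $j(\zeta')=j<m$, and fix a set $S$ with $\nu_i(S)>j$. Select $\nu_i(S)-j$ vectors of $\mathcal N_{i,S}$ whose span meets $U(\zeta')$ only in $0$.

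Consider a nonzero coefficient array in (13) supported on the selected vectors. Since $T$ is independent over $\mathbb Q$ and the vectors are independent, it gives $\pi\neq0$. Hence $\pi\notin U(\zeta')$, and $|\pi^{\mathsf T}B\zeta'|\ge\Lambda$. It follows that

$$\big|\mathbb E\,e^{2\pi\mathrm i\,\alpha\,\pi^{\mathsf T}B\zeta'}\big|\le1/\Lambda. \tag{14}$$

Now use the scaled Fejér kernel

$$F(x)=3\left(\frac{\sin\pi\kappa x}{\kappa\sin\pi x}\right)^2=\sum_{|a|<\kappa}\frac3\kappa\Big(1-\frac{|a|}\kappa\Big)e^{2\pi\mathrm iax}.$$

It is nonnegative and is at least $12/\pi^2>1$ when $|x|_{\mathbb T}\le1/(2\kappa)$. Its coefficients are nonnegative and sum to $3$.

Let $z=\tau(\nu_i(S)-j)$, so that $1\le z\le\tau K$. Expand the product of $F(\alpha tp^{\mathsf T}B\zeta')$ over $t\in T$ and the selected $p$. By (14), the probability that $\zeta'$ passes all tests of one multiplier is at most

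$$(3/\kappa)^z+3^z/\Lambda\le2(3/\kappa)^z\le(6/\kappa)^z.$$

By (4), $\sum_S\omega_{i,S}(\nu_i(S)-j)^+\ge m-j$. Independence and (5) then bound the probability that $\zeta'$ survives by

$$\prod_S(6/\kappa)^{\tau(\nu_i(S)-j)^+N_{i,S}}\le\varepsilon^{(1+\eta)\Delta_i(m-j)}.$$

The expected number of survivors with $j<m$ in the stated range is thus $O(\varepsilon^{\eta\Delta_i})$. For small $\varepsilon$, some choice of multipliers leaves none. For that choice, (12) forces $j(\zeta')\ge m$, and so $\|\zeta\|\le C_1$. ∎

We now prove the theorem. Let $\mathcal E$ be the event that $\|Y\|\le\ell$ and $\|W_j\|\le\ell$ for all $j$.

By the choice of $C_0$ and $q$, each $\chi$ of level $i$ satisfies

$$|\chi-\sigma_i\alpha t\,p^{\mathsf T}X|_{\mathbb T}\le\frac{C_0}{2q}=\frac1{16\kappa}.$$

The parity $p$ cancels every noise term with $\lambda_j<u_i$. On $\mathcal E$, the other noise terms contribute $O(\sigma_i\varepsilon^{u_i}\ell)=O(1/\ell)$, which is below $1/(16\kappa)$ for small $\varepsilon$. Thus $Y$ passes all the tests (7).

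The output $y$ therefore also passes them, and $\zeta=\sigma_i(y-Y)$ satisfies (12) on level $i$. Initially, $\|y-Y\|\le2\ell\le C_1/\sigma_0$. If $\|y-Y\|\le C_1/\sigma_{i-1}$, then $\|\zeta\|\le C_1\varepsilon^{-\Delta_i}$, and Lemma 3 gives $\|y-Y\|\le C_1/\sigma_i$. By induction, $\|y-Y\|\le C_1\varepsilon\ell^2$ on $\mathcal E$.

The complement of $\mathcal E$ has probability $e^{-\Omega(\ell^2)}$, and $\|y\|\le\ell$ always. By the Cauchy–Schwarz inequality, the complement contributes $o(\varepsilon^2)$ to $D$. ∎

## Appendix C: Proof of Theorem 4

Achievability is Theorem 3. For the converse, fix a code with $D\le\varepsilon^{2-o(1)}$. All Gaussian variables below are i.i.d. over time, and we omit the superscript $n$.

*Splitting the indices.* Let $V^{(i)}=X+Z^{(i)}$ for $0\le i\le L$, where $Z^{(i)}\sim\mathcal N(0,\varepsilon^{2u_i}I)$ is independent of the sources. Couple these noises so that $Z^{(i-1)}$ is $Z^{(i)}$ plus independent noise. Put $V^{(L+1)}=X$.

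Let $Y'=Y+\varepsilon Z'$ with an independent standard Gaussian $Z'$. Put $G_{L+1}=[G_L,B]$, and define $\nu_{L+1}$ and $\hat\nu_{L+1}$ from this matrix. For $1\le i\le L+1$, let

$$x^{(i)}_k=\frac1n\Big(H(M_k|V_k^{(i-1)})-H(M_k|V_k^{(i)})\Big)=\frac1nI(M_k;V^{(i)}_k|V_k^{(i-1)}).$$

These numbers are nonnegative, and $\sum_ix_k^{(i)}\le R_k$. For $i\le L$,

$$x_k^{(i)}\le\frac1nI(X_k;V_k^{(i)}|V_k^{(i-1)})\le\Delta_i\ell. \tag{15}$$

*One level.* Fix $i\le L+1$ and a basis $\mathcal B$ of $G_i$. We claim that

$$H(M|V^{(i-1)},Y')-H(M|V^{(i)},Y')\ge n\sum_{k\in\mathcal B}x_k^{(i)}-O(n). \tag{16}$$

The left-hand side equals $I(M;V^{(i)}|V^{(i-1)},Y')$, which is at least $I(M_{\mathcal B};V^{(i)}|V^{(i-1)},Y')$. Put $\Xi_k=(V^{(i-1)},Y',X_{\mathcal B\setminus\{k\}})$. Since conditioning reduces entropy, the latter information is at least

$$\sum_{k\in\mathcal B}\Big(H(M_k|\Xi_k)-H(M_k|V_k^{(i)})\Big).$$

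Moreover,

$$H(M_k|V_k^{(i-1)})-H(M_k|\Xi_k)\le I(X_k;\Xi_k|V_k^{(i-1)})=\frac n2\log\frac{\operatorname{Var}(X_k|V_k^{(i-1)})}{\operatorname{Var}(X_k|\Xi_k)}.$$

Write $u=u_{i-1}$. The numerator is at most $\varepsilon^{2u}$, so it remains to show that the denominator is $\Omega(\varepsilon^{2u})$.

Each noise vector $\varepsilon^{\lambda_j}W_j$ appearing in $G_i$ has covariance at least $\varepsilon^{2u}I$. When $i=L+1$, we also have $\operatorname{Cov}(Y|Y')\succeq\frac12\varepsilon^2I$. We can therefore write

$$X=\tfrac12\varepsilon^uG_i\tilde W+\tilde X,$$

where $\tilde W$ is standard Gaussian and independent of $(\tilde X,Y',Z^{(i-1)})$. Given $(\tilde X,Y',V^{(i-1)})$, the covariance of $\tilde W$ is $(I+G_i^{\mathsf T}G_i/4)^{-1}$. The rows indexed by $\mathcal B$ are independent. Hence the conditional covariance of $X_{\mathcal B}$ is at least $c\,\varepsilon^{2u}I$ for a constant $c>0$. This gives $\operatorname{Var}(X_k|\Xi_k)\ge c\,\varepsilon^{2u}$ and proves (16).

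*Summing the levels.* Fix $1\le a\le L$. Sum (16) over $i=a,\dots,L+1$, using on each level a basis that attains $\hat\nu_i(x^{(i)})$. Since $H(M|X,Y')=0$,

$$\begin{aligned}I(Y';M|V^{(a-1)})&\le\sum_kH(M_k|V_k^{(a-1)})-H(M|V^{(a-1)},Y')\\&\le n\sum_{i=a}^{L+1}\hat\nu_i(x^{(i)})+O(n).\end{aligned}$$

Given $V^{(a-1)}$ and all $W_j$, the covariance of $Y$ is $(I+\varepsilon^{-2u_{a-1}}B^{\mathsf T}B)^{-1}$. Thus $h(Y'|V^{(a-1)})\ge-nmu_{a-1}\ell-O(n)$. The distortion constraint gives $h(Y'|M)\le-nm(1-o(1))\ell$. With $e_i=\hat\nu_i(x^{(i)})$, we conclude that

$$\sum_{i=a}^{L+1}e_i\ge m\ell\sum_{i=a}^L\Delta_i-o(\ell),\qquad1\le a\le L. \tag{17}$$

*Supporting hyperplanes.* Fix $w\in\mathbb R_+^K$, and take $\mu_i$ from Lemma 1. By (11) and (15),

$$w^{\mathsf T}x^{(i)}\ge\mu_ie_i-\Delta_i\ell\,\varphi_i(\mu_i),\qquad i\le L. \tag{18}$$

We next show that $\mu_L\nu_{L+1}(S)\le w(S)$ for every $S$.

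- If $m=1$, this follows from $\nu_{L+1}\le\nu_L$ and the last formula of Lemma 1.
- If $B$ is nonresonant, (N) gives $\nu_{L+1}(S)=(\nu_L(S)-m)^+$. The claim follows from $\mu_L(\nu_L(S)-m)-w(S)\le\varphi_L(\mu_L)-\mu_Lm=-c_L\le0$.

Integrating as in (2) yields $w^{\mathsf T}x^{(L+1)}\ge\mu_Le_{L+1}$.

Put $\mu_0=0$. Multiply (17) by $\mu_a-\mu_{a-1}\ge0$ and sum over $a$. This gives

$$\sum_{i=1}^L\mu_ie_i+\mu_Le_{L+1}\ge m\ell\sum_{i=1}^L\mu_i\Delta_i-o(\ell).$$

Combining this with (18), we obtain

$$\sum_kw_kR_k\ge\ell\sum_{i=1}^L\Delta_i\big(\mu_im-\varphi_i(\mu_i)\big)-o(\ell)=\ell\sum_{i=1}^L\Delta_ic_i-o(\ell).$$

The right-hand side of (8) is a polyhedron that is closed under increasing coordinates. It is therefore the intersection of the half-spaces $w^{\mathsf T}d\ge\sum_i\Delta_ic_i$ over $w\ge0$. ∎

## Appendix D: Proof of Theorem 5

Here $L=1$, $G_1=(1,-1,1)^{\mathsf T}$, and $\mathbb F=\mathbb Q$. The polyhedron $\mathcal P_1$ requires every pair of rates to sum to at least one.

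A rational parity satisfies $p_1-p_2+p_3=0$ and $p^{\mathsf T}B=p_1+p_2+\theta p_3$. For irrational $\theta$, the latter vanishes only when $p=0$. Theorem 4 then gives the minimum sum $3/2$.

For the rational case, we use a known inequality for dilates (see [18], [21]) and include its proof. For independent $\mathbb Z^n$-valued $U,V$ of finite entropy, let

$$\delta[U;V]=H(U-V)-\tfrac12H(U)-\tfrac12H(V).$$

**Lemma 4.** *For nonzero integers $a_1,a_2$, we have $\delta[a_1U;a_2V]\le\Gamma\,\delta[U;V]$, where $\Gamma=4|a_1|+4|a_2|+3$.*

*Proof:* We use two standard consequences of submodularity:

1. $H(P-R)\le H(P-Q)+H(Q-R)-H(Q)$ when $Q$ is independent of $(P,R)$ [20, Lemma 1.1]. In particular, $\delta$ satisfies the triangle inequality.
2. $H(P+Q+R)\le H(P+Q)+H(P+R)-H(P)$ for independent $P,Q,R$.

Write $\delta=\delta[U;V]$, and let $U'$ be an independent copy of $U$. Since $H(U-V)\ge\max\{H(U),H(V)\}$, we have $|H(U)-H(V)|\le2\delta$ and $H(U-V)-H(U)\le2\delta$.

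Fact 1 gives $H(U-U')-H(U)\le2\delta$. Fact 2 gives $H(U+U')-H(U)\le H(U+U'-V)-H(U)\le2\delta$.

For $s=\pm1$, apply Fact 1 with $P=U-aV$, $Q=sU'$, and $R=sV$, and then apply Fact 2:

$$H(U-(a+s)V)\le H(U-aV-sU')+2\delta\le H(U-aV)+4\delta.$$

Thus $H(U-aV)\le H(U)+4|a|\delta$, and $\delta[U;aV]\le(4|a|+1)\delta$ for $a\ne0$. The same holds with $U$ and $V$ exchanged. The triangle inequality along $a_1U,V,U,a_2V$ completes the proof. ∎

Let $\theta\neq\pm1$ be rational. Then $X_1$ and $X_2$ are independent, $2Y=X_1+X_2$, and $X_3$ is a multiple of $a_1X_1+a_2X_2$. The integers $a_1,a_2$ are nonzero and distinct.

For $k=1,2$, write $X_k^n/\varepsilon=Q_k+F_k$ with $Q_k\in\mathbb Z^n$ and $F_k\in[0,1)^n$. Given $\Omega=(F_1,F_2,M_1,M_2)$, the vectors $Q_1$ and $Q_2$ are independent. Put

$$\bar H=\tfrac12H(Q_1|\Omega)+\tfrac12H(Q_2|\Omega).$$

Since $h(F_k)\le0$, we have $H(Q_k|F_k)\ge h(X_k^n/\varepsilon)\ge n\ell$. Hence

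$$\bar H\ge n\ell-\tfrac n2(R_1+R_2). \tag{19}$$

Given $(\Omega,M_3)$, the integer vector $Q_1+Q_2$ can be estimated with mean-square error $4D/\varepsilon^2\le\varepsilon^{-o(1)}$ per entry. The maximum-entropy bound gives $H(Q_1+Q_2|\Omega,M_3)\le n\,o(\ell)$. Therefore

$$H(Q_1+Q_2|\Omega)\le nR_3+n\,o(\ell). \tag{20}$$

The index $M_3$ is a function of $\Omega$ and $a_1Q_1+a_2Q_2$. The two combinations $Q_1+Q_2$ and $a_1Q_1+a_2Q_2$ determine $(Q_1,Q_2)$. Thus

$$2\bar H\le H(a_1Q_1+a_2Q_2|\Omega)+n\,o(\ell). \tag{21}$$

Apply Lemma 4 to $Q_1$ and $-Q_2$ given $\Omega$, and average over $\Omega$. With (20) and (21), this gives $\bar H\le\Gamma(nR_3-\bar H)+n\,o(\ell)$. By (19),

$$(\Gamma+1)(d_1+d_2)+2\Gamma d_3\ge2(\Gamma+1).$$

The outer bound of Theorem 4 gives $d_1+d_2\ge1$. Adding $\Gamma-1$ times this inequality yields

$$d_1+d_2+d_3\ge\frac32+\frac1{2\Gamma}.\qquad∎$$
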